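\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\new}{\mathrm{new}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\title{Prescribing the Spectral Edge for Every Degree Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the theorem of Dong and McKenzie on the top eigenvalues of regular graphs to graphs with any given equitable partition, in particular to the lifts of any finite graph, and to the largest possible number of eigenvalues. Let $Q$ be the degree matrix and $\rho$ the spectral radius of the universal cover. For graphs on $\Theta(n)$ vertices, we show that the top $k$ new eigenvalues can be placed anywhere in
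\[
[\max\{\rho,\lambda_2(Q)\},\ \lambda_1(Q)]
\]
with error $O((k/n)^{1/40})$ and girth $\Omega(\log(n/k))$. The interval, the range $k=o(n)$ and the order of the girth are optimal, and so is the error up to the value of the exponent. In particular, the lifts of a graph have arbitrary spectral edge if and only if the graph is one-sided Ramanujan. The proof uses a percolation whose probabilities are ratios of Green's functions of the universal cover, together with the polynomial method and a paving theorem.
\end{abstract}

\section{Introduction}

Write $\lambda_1(G)\ge\lambda_2(G)\ge\cdots$ for the adjacency eigenvalues of a graph $G$. Dong and McKenzie \cite{DM}, settling a conjecture of Alon and Wei \cite{AW}, proved that for fixed $d\ge3$ and $k\geq2$ the limit points of $(\lambda_1,\dots,\lambda_k)$ over growing $d$-regular graphs are all the vectors with $d=\mu_1\ge\dots\ge\mu_k\ge2\sqrt{d-1}$. Thus the Alon--Boppana bound is the only asymptotic restriction on the top of the spectrum. That bound holds for irregular graphs with a common universal cover too, and it holds for $o(n)$ eigenvalues at once. We determine when it remains the only restriction.

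A \emph{degree matrix} is an irreducible $r\times r$ matrix $Q$ of nonnegative integers such that $m_uQ_{uv}=m_vQ_{vu}$ for some positive vector $m$. We take $m$ to be the smallest such integer vector with every $m_uQ_{uu}$ even. A graph whose vertices have types in $[r]$ is \emph{$Q$-regular} if each vertex of type $u$ has exactly $Q_{uv}$ neighbors of type $v$. If it is finite, then for some integer $n$ it has $nm_u$ vertices of each type $u$, and we call it a \emph{$(Q,n)$-graph}. There are three basic examples.
\begin{itemize}
\item For $Q=(d)$ these are the $d$-regular graphs.
\item For $Q=\left(\begin{smallmatrix}0&d_1\\ d_2&0\end{smallmatrix}\right)$ they are the bipartite biregular graphs.
\item If $Q$ is the adjacency matrix of a connected simple graph $X$, they are the $n$-lifts of $X$.
\end{itemize}

On functions that depend only on the type, the adjacency operator of a $(Q,n)$-graph $G$ acts as $Q$. This gives the \emph{old} eigenvalues $\lambda_1(Q)>\lambda_2(Q)\ge\cdots$; we set $\lambda_2(Q)=-\infty$ if $r=1$. The remaining eigenvalues $\lambda_1^\new(G)\ge\lambda_2^\new(G)\ge\cdots$ are called \emph{new}. Every component of $G$ is covered by the $Q$-regular tree $T$, whose spectral radius we denote by $\rho$. Greenberg's form of the Alon--Boppana bound \cite{Gre} gives $\rho-o(1)\le\lambda_k^\new(G)\le\lambda_1(Q)$ for fixed $k$. We assume throughout that $\rho<\lambda_1(Q)$, as otherwise there is nothing to prescribe.

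\begin{question}
Given $Q$, on which interval $[\beta,\lambda_1(Q)]$ can the top $k$ new eigenvalues of a $(Q,n)$-graph be prescribed freely, up to an error that tends to zero? How fast may $k$ grow with $n$?
\end{question}

One might expect the answer $\beta=\rho$. The correct value is
\[
\beta:=\max\{\rho,\lambda_2(Q)\}.
\]

\begin{thm}\label{thm:main}
For every degree matrix $Q$ there are $C,c>0$ with the following property. Let $k\ge1$, $n\ge Ck$ and $\lambda_1(Q)\ge\mu_1\ge\dots\ge\mu_k\ge\beta$. Then there is a connected simple $(Q,n)$-graph $G$ of girth at least $c\log(n/k)$ such that
\[
\max_{j\le k}|\lambda_j^\new(G)-\mu_j|\le C(k/n)^{1/40}
\qquad\text{and}\qquad
\lambda_{k+1}^\new(G)\le\beta+C(k/n)^{1/40}.
\]
\end{thm}

Apart from the constants and the exponent $1/40$, this is best possible.

\begin{thm}\label{thm:sharp}
Fix a degree matrix $Q$.
\begin{enumerate}
\item If $G_i$ are $(Q,n_i)$-graphs with $n_i\to\infty$ and $\lambda_1^\new(G_i)\to\lambda_1(Q)$, then $\liminf\lambda_2^\new(G_i)\ge\beta$.
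\item There is $c>0$ such that for all $1\le k<n$ some sequence $\lambda_1(Q)\ge\mu_1\ge\dots\ge\mu_k\ge\beta$ satisfies $\max_{j\le k}|\lambda_j^\new(G)-\mu_j|\ge c(k/n)^2$ for every $(Q,n)$-graph $G$.
\item If $\delta>0$ and $k<n$, a $(Q,n)$-graph with $\lambda_k^\new\ge\rho+\delta$ has girth $O_{Q,\delta}(\log(2n/k))$.
\end{enumerate}
\end{thm}

So every target in $[\beta,\lambda_1(Q)]$ can be approximated with vanishing error precisely when $k=o(n)$. For fixed $k$ we obtain a characterization.

\begin{cor}\label{cor:iff}
Fix $k\ge2$. The set of limit points of $(\lambda_1^\new,\dots,\lambda_k^\new)$ over $(Q,n)$-graphs with $n\to\infty$ equals
\[
\{(\mu_1,\dots,\mu_k):\lambda_1(Q)\ge\mu_1\ge\dots\ge\mu_k\ge\rho\}
\]
if and only if $\lambda_2(Q)\le\rho$. For $k=1$ it equals $[\rho,\lambda_1(Q)]$ for every $Q$.
\end{cor}

The condition $\lambda_2(Q)\le\rho$ is the one-sided Ramanujan property. It holds for regular graphs, biregular graphs and lifts of Ramanujan graphs. It fails, for instance, for $Q=\left(\begin{smallmatrix}6&1\\1&6\end{smallmatrix}\right)$. The case $Q=(d)$ of Corollary~\ref{cor:iff} is the theorem of \cite{DM}, and in that case Theorem~\ref{thm:main} reads as follows.

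\begin{cor}
Fix $d\ge3$. If $k\geq2$, $n\ge C_dk$, $dn$ is even and $d=\mu_1\ge\dots\ge\mu_k\ge2\sqrt{d-1}$, then some connected simple $d$-regular graph on $n$ vertices has girth at least $c_d\log(n/k)$ and $|\lambda_j-\mu_j|\le C_d(k/n)^{1/40}$ for all $j\le k$.
\end{cor}

We prove a statement that also gives information below $\beta$. Theorem~\ref{thm:main} is its case $a=\beta$.

\begin{thm}\label{thm:window}
For every $a\in[\rho,\lambda_1(Q))$ there is $b\in(a,\lambda_1(Q)]$, with $b=\lambda_1(Q)$ whenever $a\ge\lambda_2(Q)$, such that Theorem~\ref{thm:main} holds for $b\ge\mu_1\ge\dots\ge\mu_k\ge a$, with $a$ in place of $\beta$ and with constants depending on $Q$ and $a$.
\end{thm}

We do not determine the best exponent in the error term. When $\lambda_2(Q)>\rho$ and $k\ge2$, we also do not describe all the limit points that have a coordinate below $\beta$.

\subsection{Proof techniques}

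The overall plan is due to Alon and Wei \cite{AW}: for each target, find a finite graph whose extension by infinite trees has a single outlying eigenvalue, and then patch these graphs into a large host. The idea of producing them by percolation is due to Dong and McKenzie \cite{DM}. Three further ingredients are needed.

The first is the choice of percolation. If an edge between types $u$ and $v$ is kept with probability $p_{uv}$, the number of outliers above $\lambda$ turns out to be the number of negative eigenvalues of an $r\times r$ matrix $H(p\,w(\lambda))$. Here $w_{uv}(\lambda)$ is built from Green's functions of $T$. In the irregular case there is no evident monotonicity in $p$, so deleting edges might create unwanted outliers. We take
\[
p_{uv}=w_{uv}(t)/w_{uv}(a).
\]
With this choice the percolated graph has as many outliers above $a$ as $Q$ has eigenvalues above $t$. This is how the sharp threshold $\beta$ is reached.

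The second ingredient is a quantitative count of outliers, for which we use the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}. We apply it to two moments of a regularized trace, in a model from which short cycles have been removed by a local rule. This takes the place of both the trace estimate and the local law in \cite{DM}.

The third ingredient is a patching argument whose error depends only on $k/n$. We use the multi-paving theorem of Ravichandran and Srivastava \cite{RS} to find a positive proportion of the edges of the host on which its resolvent is close, in operator norm, to that of a disjoint union of trees. A Schur complement then controls all $k$ eigenvalues at once.

\subsection{Related work}

For the single eigenvalue $\lambda_2$ of a regular graph, Alon and Wei obtained error $O(1/\log\log n)$ \cite[Theorem 2.1]{AW}. Magee \cite{Mag} found the limit points of the first eigenvalue of arithmetic hyperbolic surfaces and asked about arithmetic graphs. Corollary~\ref{cor:iff}, applied to the lifts of a graph from \cite{LPS}, covers such graphs for every $k$.

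Bordenave and Collins \cite{BC} proved that random lifts have no new eigenvalue above $\rho+o(1)$, and Hall, Puder and Sawin \cite{HPS} showed that some lift has none above $\rho$. These results give the limit point $(\rho,\dots,\rho)$ for lifts. Lubotzky and Nagnibeda \cite{LN} found trees with no Ramanujan quotient. The spectral density of random $Q$-regular graphs is studied in \cite{NM,CMMM}, and the removal of short cycles from regular graphs in \cite{Par}. The recent preprint \cite{DRBM} uses the polynomial method to locate and count the outliers of a degree regular block model. As in our Section~\ref{sec:outliers}, the outliers there are read off from the first-order term of the expected trace.

\section{Preliminaries}

\noindent\textbf{Notation.} Let $\Delta$ be the largest row sum of $Q$, and let $\cE=\{(u,v):Q_{uv}>0\}$ be the set of edge types. Unless stated otherwise, $C$, $c$ and implied constants depend only on $Q$. Auxiliary graphs may have loops and multiple edges, which count as cycles; a loop adds $2$ to the adjacency matrix. Products and quotients of vectors indexed by $\cE$ are taken entrywise.

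For a self-adjoint operator $M$, let $\ind M$ be the dimension of its negative spectral subspace. Then $\cN_G(\lambda):=\ind(\lambda-A_G)$ counts the eigenvalues of $G$ above $\lambda$. We define $\cN_Q$ and $\cN_G^\new=\cN_G-\cN_Q$ likewise. Two counting functions are \emph{$\delta$-close above $a$} if
\[
\cN(\lambda+\delta)\le\cN'(\lambda)\quad\text{and}\quad\cN'(\lambda+\delta)\le\cN(\lambda)\qquad\text{for all }\lambda>a.
\]
This relation is preserved by sums, with the same $\delta$. If it holds for the counting functions of nonincreasing sequences $(\alpha_j)$ and $(\alpha'_j)$, then
\begin{equation}\label{eq:close}
|\max\{\alpha_j,a\}-\max\{\alpha_j',a\}|\le\delta\qquad\text{for all }j,
\end{equation}
where a missing term is read as $a$.

\subsection{Green's functions of the tree}

For $(u,v)\in\cE$, delete from $T$ an edge with ends of types $u$ and $v$. The \emph{branch} $T_{uv}$ is the component of the second end, rooted at that end. For $|z|>\rho$ put $\Gamma=(z-A_T)^{-1}$, let $g_u(z)$ be its diagonal entry at a vertex of type $u$, and let $\zeta_{uv}(z)$ be the root entry of $(z-A_{T_{uv}})^{-1}$. These are power series in $1/z$ with nonnegative coefficients. Hence they are positive and decreasing on $(\rho,\infty)$, and $|\zeta_{uv}(z)|\le\zeta_{uv}(|z|)$. For real $\lambda>\rho$, the Schur complement formula gives the standard identities
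\begin{equation}\label{eq:rec}
\frac1{g_u}=\lambda-\sum_vQ_{uv}\zeta_{uv},\qquad
\frac1{\zeta_{uv}}=\frac1{g_v}+\zeta_{vu},\qquad
\Gamma(x_0,x_\ell)=g_{v_0}\zeta_{v_0v_1}\cdots\zeta_{v_{\ell-1}v_\ell},
\end{equation}
where $x_0,\dots,x_\ell$ is a path with types $v_0,\dots,v_\ell$. Define $w_{uv}=w_{vu}:=\sqrt{\zeta_{uv}\zeta_{vu}}$. The second identity gives
\begin{equation}\label{eq:w}
\zeta_{uv}=g_v(1-w_{uv}^2),\qquad \zeta_{uv}=w_{uv}\sqrt{g_v/g_u},\qquad 0<w_{uv}<1.
\end{equation}
Being decreasing, $w_{uv}$ extends continuously to $\lambda=\rho$, with $w_{uv}(\rho)\in(0,1]$.

\subsection{Nonbacktracking matrix}

For $y\in\mathbb C^\cE$ define the $\cE\times\cE$ matrix
\[
B(y)_{(u,v),(v',s)}=\one_{v=v'}\,(Q_{vs}-\one_{s=u})\,y_{vs}.
\]
For a sequence $\gamma=(v_1,\dots,v_\ell)$ with all $(v_i,v_{i+1})\in\cE$, indices modulo $\ell=|\gamma|$, put
\[
\kappa(\gamma)=\prod_i(Q_{v_iv_{i+1}}-\one_{v_{i-1}=v_{i+1}}),\qquad y(\gamma)=\prod_iy_{v_iv_{i+1}}.
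\]
We call $\gamma$ a \emph{cycle type} if $\kappa(\gamma)>0$; sums over $\gamma$ run over cycle types. Thus $\tr B(y)^\ell=\sum_{|\gamma|=\ell}\kappa(\gamma)y(\gamma)$.

\begin{lemma}\label{lem:l2}
At every real $\lambda>\rho$ we have $\zeta(\gamma)=w(\gamma)\le\max w_{uv}<1$ and $\sum_\gamma\kappa(\gamma)\zeta(\gamma)^2<\infty$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:w}. For the second, take an edge $x_0x_1$ of type $(u,v)$. By \eqref{eq:rec}, the sum of $\Gamma(x_0,x)^2$ over the branch at $x_1$ is $g_u^2\zeta_{uv}^2\sum_{\ell\ge0}(B(\zeta^2)^\ell\one)_{(u,v)}$. It is finite because $\Gamma$ is bounded. So the series of nonnegative matrices $\sum_\ell B(\zeta^2)^\ell$ converges, and we take its trace.
\end{proof}

The next lemma is a weighted Ihara--Bass formula; see \cite{WF} for such formulas and \cite{Ana} for their use with Green's function weights. Give $\R^r$ the inner product $\sum_um_u\psi_u\psi'_u$. For symmetric $y\in[0,1)^\cE$, define a self-adjoint operator on $\R^r$ by
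\[
(H(y)\psi)_u=\psi_u+\sum_vQ_{uv}\frac{y_{uv}^2\psi_u-y_{uv}\psi_v}{1-y_{uv}^2}.
\]

\begin{lemma}\label{lem:ihara}
We have $\det(I-B(y))=\det H(y)\prod_{u<v}(1-y_{uv}^2)\prod_u(1+y_{uu})$, where the products run over pairs in $\cE$.
\end{lemma}
\begin{proof}
Write $B(y)=SK-J$, where $(S\psi)_{(u,v)}=\psi_v$, $(K\xi)_u=\sum_vQ_{uv}y_{uv}\xi_{(u,v)}$ and $(J\xi)_{(u,v)}=y_{uv}\xi_{(v,u)}$. Then $\det(I-B(y))=\det(I+J)\det(I-K(I+J)^{-1}S)$. The first factor is the stated product. The second is $\det H(y)$, since $((I+J)^{-1}S\psi)_{(u,v)}=(\psi_v-y_{uv}\psi_u)/(1-y_{uv}^2)$.
\end{proof}

\subsection{Tools from analysis}\label{sec:tools}

Norms of test functions are taken on $[-\Delta,\Delta]$. Let $P_j(\Delta\cos\theta)=\cos j\theta$ be the rescaled Chebyshev polynomials. By integration by parts, a smooth $f$ has an expansion
\begin{equation}\label{eq:cheb}
f=\sum_{j\ge0}a_jP_j,\qquad|a_j|\le C_s(1+j)^{-s}\|f\|_{C^s}.
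\end{equation}
So a linear functional $\nu$ on polynomials for which $\nu(P_j)$ grows polynomially extends to a distribution supported in $[-\Delta,\Delta]$. Its Stieltjes transform $S_\nu(z)=\nu((z-\cdot)^{-1})$ is analytic off this interval and equals $\sum_j\nu(x^j)z^{-j-1}$ for large $|z|$. Moreover $\nu$ is the distributional limit of $(S_\nu(x-i\eta)-S_\nu(x+i\eta))/2\pi i$ as $\eta\downarrow0$. We use the following consequence.

\begin{lemma}\label{lem:inv}
If $S_\nu$ continues meromorphically from infinity to $|z|>\rho$ with only simple poles, then the restriction of $\nu$ to $(\rho,\infty)$ is the sum of the point masses at the poles in $(\rho,\infty)$, weighted by their residues.
\end{lemma}

We also need Markov's inequality: a polynomial $P$ of degree at most $K$ satisfies $\sup|P'|\le(2K^2/x_0)\sup|P|$ on $[0,x_0]$. Our one deep input is the following extension of the Kadison--Singer theorem of \cite{MSS}.

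\begin{thm}[{\cite[Theorem 1]{RS}}]\label{thm:paving}
Given $L$ Hermitian contractions with zero diagonal on a common finite index set, and $\delta\in(0,1)$, there is a partition of the index set into at most $18L\delta^{-2}$ parts such that the restriction of each matrix to each part has largest eigenvalue less than $\delta$.
\end{thm}

\subsection{Tree extension and regularized trace}

\begin{dfn}
Let $F$ be a finite typed graph in which each vertex of type $u$ has at most $Q_{uv}$ neighbors of type $v$. Its tree extension $\wh F$ is the $Q$-regular graph obtained by supplying each missing neighbor as the root of a new copy of $T_{uv}$. For smooth $f$ put
\[
\tau_F(f)=\sum_{x\in V(\wh F)}\big(f(A_{\wh F})_{xx}-f(A_T)_{\tilde x\tilde x}\big),
\]
where $\tilde x\in V(T)$ has the type of $x$. For $y\in V(F)$, let $\tau_{F,y}(f)$ be the part of the sum coming from $y$ and the branches attached to $y$.
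\end{dfn}

Since $\wh F-V(F)$ is a union of branches, $\cN_{\wh F}(\rho)\le|V(F)|$. The value of $\tau_F$ on the monomial $x^j$ is the number of \emph{essential} closed walks of length $j$ in $\wh F$, meaning those whose lifts to $T$ are not closed. In particular $\tau_F(1)=0$.

\begin{lemma}\label{lem:trace}
We have $|\tau_{F,y}(P_j)|\le Cj$. For smooth $f=\sum a_jP_j$, the sum defining $\tau_F(f)$ converges absolutely and equals $\sum a_j\tau_F(P_j)$. If $f$ is supported in $(\rho,\infty)$, then $\tau_F(f)=\tr f(A_{\wh F})$.
\end{lemma}
\begin{proof}
Consider an attached branch $T'$ with root $o$, and view it as a branch of $T$ as well. Let $A$ be $A_{\wh F}$ or $A_T$. Splitting walks at their first exit from $T'$ shows that the range of $P_j(A)|_{T'}-P_j(A_{T'})$ lies in the span of the vectors $A_{T'}^s\delta_o$ with $s<j$. Hence $P_j(A_{\wh F})|_{T'}-P_j(A_T)|_{T'}$ has rank at most $j$ and norm at most $2$, and its diagonal entries have absolute sum at most $2j$. With \eqref{eq:cheb} this proves the first two claims. The last holds because $f(A_T)=0$.
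\end{proof}

For a cycle type $\gamma$ with $|\gamma|\ge3$, write $\tau_\gamma$ for $\tau_F$ when $F$ is a single cycle with types $\gamma$. It vanishes on polynomials of degree less than $|\gamma|$.

\begin{lemma}\label{lem:cycle}
We have $S_{\tau_\gamma}(z)=2\frac{d}{dz}\log(1-\zeta(\gamma))$ for large $|z|$. Consequently $\tau_\gamma(f)=0$ if $f$ is supported in $(\rho,\infty)$.
\end{lemma}
\begin{proof}
It suffices to take $z=\lambda$ large and real. The cycle lifts to a line $(x_i)_{i\in\mathbb Z}$ in $T$, and a generator $\theta$ of the deck group shifts this line by $\ell=|\gamma|$. Say that $x$ \emph{hangs at} $x_i$ if $x_i$ is the point of the line nearest to $x$, and then put $q(x)=\Gamma(x_i,x)^2/g_{v_i}$. Let $\Sigma$ be the sum of $q(x)$ over the vertices hanging at $x_1,\dots,x_\ell$, which form a fundamental domain. By \eqref{eq:rec}, $\Gamma(x,\theta^sx)=q(x)\zeta(\gamma)^{|s|}$ for $s\ne0$. Lifting essential walks therefore gives
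\[
S_{\tau_\gamma}(\lambda)=\Sigma\sum_{s\ne0}\zeta(\gamma)^{|s|}=\frac{2\Sigma\,\zeta(\gamma)}{1-\zeta(\gamma)}.
\]
To find $\Sigma$, use $\Gamma'=-\Gamma^2$ to write, for $s\ge1$,
\[
-\frac d{d\lambda}\log\big(g_{v_0}\zeta(\gamma)^s\big)=\sum_{x\in V(T)}\frac{\Gamma(x_0,x)\Gamma(x,x_{s\ell})}{\Gamma(x_0,x_{s\ell})}.
\]
A vertex hanging at $x_i$ with $0<i<s\ell$ contributes $q(x)$, and the total from all other vertices does not depend on $s$. Subtracting the case $s=1$ from the case $s=2$ gives $\Sigma=-(\log\zeta(\gamma))'$, which proves the formula. Its right side is analytic on $|z|>\rho$ by Lemma~\ref{lem:l2}, so Lemma~\ref{lem:inv} gives the last claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:window}}

We define the random graphs, state three propositions, and deduce the theorem from them.

\begin{dfn}\label{def:model}
Let $N\ge1$, $R\ge3$, and let $p\in[0,1]^\cE$ be symmetric. Take $Nm_u$ vertices of each type $u$, each with $Q_{uv}$ numbered half-edges of type $(u,v)$.
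\begin{enumerate}
\item Let $\sigma$ be a uniformly random perfect matching of the half-edges that pairs type $(u,v)$ with type $(v,u)$. It defines a $(Q,N)$-graph $Z_0$. Call a half-edge \emph{bad} if it lies on a cycle of $Z_0$ of length less than $R$.
\item Let $\pi$ be an independent uniformly random type-preserving permutation of the half-edges. Let $\iota$ be the involution that exchanges $h$ and $\pi(h)$ whenever $h$ is bad and $\pi(h)$ is not, and fixes all other half-edges. Let $Z$ be the $(Q,N)$-graph of the matching $\iota\sigma\iota$.
\item Let $F$ be the spanning subgraph of $Z$ in which each edge between types $u$ and $v$ is kept independently with probability $p_{uv}$.
\end{enumerate}
\end{dfn}

The outliers of $\wh F$ will be governed by the function
\[
\Phi_p(z)=\det\big(I-B(p\,\zeta(z))\big),\qquad|z|>\rho.
\]
For $\lambda>\rho$, let $\cN_p(\lambda)$ be the number of its zeros in $(\lambda,\infty)$, with multiplicity. The first proposition is proved in Section~\ref{sec:tuning}.

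\begin{prop}\label{prop:tuning}
If $p\equiv1$ then $\cN_p=\cN_Q$ on $(\rho,\infty)$. For every $a\in[\rho,\lambda_1(Q))$ there is $b\in(a,\lambda_1(Q)]$, equal to $\lambda_1(Q)$ if $a\ge\lambda_2(Q)$, such that for each $\mu\in(a,b)$ some $p$ satisfies $\cN_p(\lambda)=\one_{\lambda<\mu}$ for all $\lambda>a$.
\end{prop}

In the next two propositions $\eps>0$ is small enough in terms of $Q$, and
\begin{equation}\label{eq:R}
R=\big\lfloor\tfrac1{16}\log_\Delta(1/\eps)\big\rfloor\ge3.
\end{equation}
They are proved in Sections~\ref{sec:outliers} and~\ref{sec:patch}.

\begin{prop}\label{prop:outliers}
Let $N\ge\eps^{-33}$. For every $p$, with probability $1-O(\eps)$, the graph $Z$ has girth at least $R$ and $\cN_{\wh F}$ is $2\eps$-close to $\cN_p$ above $\rho$.
\end{prop}

\begin{prop}\label{prop:patch}
There is $C_1$ such that the following holds. Let $Z$ be any $(Q,n_1)$-graph of girth at least $R$, let $F$ be a spanning subgraph, and let $n_2\ge\max\{\eps^{-33},C_1\eps^{-6}n_1\}$. Then there is a $(Q,n_1+n_2)$-graph $G$ of girth at least $R$ such that $\cN_G^\new$ is $C_1\eps$-close to $\cN_{\wh F}$ above $\rho$.
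\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Take $b$ from Proposition~\ref{prop:tuning} and put $\eps=(k/n)^{1/40}$. The hypothesis $n\ge Ck$ lets us assume that $\eps$ is small in terms of $Q$ and $a$. After moving each target by $O(\eps)$, we may assume that all $\mu_j$ lie in $(a,b)$ and that $\mu_1\le\lambda_1(Q)-(C_1+3)\eps$.

Put $N=\lceil\eps^{-33}\rceil$. For each $j$, Propositions~\ref{prop:tuning} and~\ref{prop:outliers} give a $(Q,N)$-graph $Z_j$ of girth at least $R$ and a spanning subgraph $F_j$ such that $\cN_{\wh F_j}$ is $2\eps$-close to $\one_{\lambda<\mu_j}$ above $a$. Let $Z$ and $F$ be the disjoint unions. Then $\cN_{\wh F}$ is $2\eps$-close above $a$ to the counting function of $\mu_1,\dots,\mu_k$.

We have $n_1:=kN\le2\eps^7n$ and $n_2:=n-n_1\ge n/2\ge\eps^{-40}/2$, so Proposition~\ref{prop:patch} applies. It gives a $(Q,n)$-graph $G$ of girth at least $R\ge\max\{3,c\log(n/k)\}$. By \eqref{eq:close},
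\[
|\lambda_j^\new(G)-\mu_j|\le(C_1+2)\eps\quad\text{if }\lambda_j^\new(G)\ge a,\ j\le k,\qquad\lambda_{k+1}^\new(G)\le a+(C_1+2)\eps.
\]
In the initial adjustment we may also arrange that $\mu_k>a+(C_1+2)\eps$. Then \eqref{eq:close} forces $\lambda_k^\new(G)>a$, so the first estimate holds for all $j\le k$.

Finally, $\lambda_1^\new(G)<\lambda_1(Q)$. Each component of $G$ is $Q$-regular and has the eigenvalue $\lambda_1(Q)$, so $G$ is connected.
\end{proof}

\section{Choice of percolation probabilities}\label{sec:tuning}

We first express $\cN_p$ through a self-adjoint matrix. For $\lambda>\rho$ let $g=\operatorname{diag}(g_u(\lambda))$ and
\[
M_p(\lambda)=g^{-1/2}H(p\,w(\lambda))\,g^{-1/2}.
\]

\begin{lemma}\label{lem:index}
We have $M_p'(\lambda)\succeq I$ and $\cN_p(\lambda)=\ind M_p(\lambda)=\ind H(p\,w(\lambda))$. If $p\equiv1$, then $M_p(\lambda)=\lambda-Q$.
\end{lemma}
\begin{proof}
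By \eqref{eq:w}, $w_{uv}^2/g_u=\zeta_{uv}(1-w_{uv}^2)$ and $w_{uv}/\sqrt{g_ug_v}=1-w_{uv}^2$. Together with the first identity in \eqref{eq:rec}, this gives
\[
(M_p\psi)_u=\lambda\psi_u-\sum_vQ_{uv}\frac{(1-p_{uv}^2)\zeta_{uv}\psi_u+p_{uv}(1-w_{uv}^2)\psi_v}{1-p_{uv}^2w_{uv}^2}.
\]
The last claim follows. Symmetrizing with $m_uQ_{uv}=m_vQ_{vu}$, we obtain
\[
\langle\psi,M_p\psi\rangle=\lambda\|\psi\|^2-\frac12\sum_{(u,v)\in\cE}m_uQ_{uv}\left[2p_{uv}\psi_u\psi_v+(1-p_{uv}^2)
\begin{pmatrix}\psi_u\\ \psi_v\end{pmatrix}^{\!\top}
\begin{pmatrix}1/\zeta_{uv}&p_{uv}\\ p_{uv}&1/\zeta_{vu}\end{pmatrix}^{-1}
\begin{pmatrix}\psi_u\\ \psi_v\end{pmatrix}\right].
\]
The matrix being inverted is positive definite, since $p_{uv}w_{uv}<1$, and it increases with $\lambda$. So each bracket is nonincreasing, and $M_p'\succeq I$.

Thus the ordered eigenvalues of $M_p(\lambda)$ increase strictly to $+\infty$, and $\ind M_p(\lambda)=\sum_{\mu>\lambda}\dim\ker M_p(\mu)$. The Schur complement of $M_p(\mu+s)$ onto $\ker M_p(\mu)$ is $sM_p'(\mu)|_{\ker}+O(s^2)$. Hence $\det M_p$ vanishes at $\mu$ to order exactly $\dim\ker M_p(\mu)$.

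Finally, the powers of $B(p\zeta)$ and $B(pw)$ have equal traces, so $\Phi_p=\det(I-B(pw))$ on $(\rho,\infty)$. By Lemma~\ref{lem:ihara}, this is $\det M_p$ times a positive analytic function.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tuning}]
The case $p\equiv1$ is contained in Lemma~\ref{lem:index}. Let $t_0=\max\{a,\lambda_2(Q)\}$, and for $t>t_0$ define
\[
p^t=w(t)/w(a).
\]
Its entries lie in $(0,1]$ because $w$ is decreasing. As $\lambda\downarrow a$, the matrix $H(p^tw(\lambda))$ tends to $H(w(t))$, which is congruent to $t-Q$ by Lemma~\ref{lem:index}. If $t\ne\lambda_1(Q)$, this limit is invertible. Therefore $\Phi_{p^t}$ has exactly $\ind(t-Q)$ zeros in $(a,\infty)$.

For $t_0<t<\lambda_1(Q)$ there is thus a single zero $\mu(t)$, and it is simple. It is the point where the least eigenvalue of $M_{p^t}(\lambda)$ changes sign. That eigenvalue is continuous in $(t,\lambda)$ and strictly increasing in $\lambda$, so $\mu(t)$ is continuous.

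For $t>\lambda_1(Q)$ there is no zero, so $M_{p^t}(\lambda)\succeq0$ for all $\lambda>a$. By continuity this holds at $t=\lambda_1(Q)$, and then strict monotonicity in $\lambda$ gives $M_{p^t}(\lambda)\succ0$ for all $\lambda>a$. Hence $\mu(t)\to a$ as $t\uparrow\lambda_1(Q)$. So $\mu(t)$ takes every value in $(a,b)$, where $b=\min\{\lambda_1(Q),\sup_t\mu(t)\}>a$.

If $a\ge\lambda_2(Q)$, then $t_0=a$. As $t\downarrow a$ we have $p^t\to1$ and $M_{p^t}(\lambda)\to\lambda-Q$, which has a negative eigenvalue for every $\lambda<\lambda_1(Q)$. Thus $b=\lambda_1(Q)$.
\end{proof}

\section{Outliers of the tree extension}\label{sec:outliers}

We work with the model of Definition~\ref{def:model} and put $W=\Delta^R$. Limits as $N\to\infty$ are taken with $R$ and $p$ fixed. The constants $C$ do not depend on $N$, $R$ or $p$.

\subsection{Short cycles}

\begin{lemma}\label{lem:short}
Fix $j$ and let $N\to\infty$. The numbers of cycles of length at most $j$ in $Z_0$ and in $Z$ have bounded moments of all orders. With probability $1-o(1)$, the cycles of length at most $j$ in $Z$ are exactly the cycles of $Z_0$ with length in $[R,j]$, and any two of them are at distance more than $j$ in $Z$.
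\end{lemma}
\begin{proof}
Form $Z^+$ from $Z_0$ by adding, for each half-edge $h$, an auxiliary edge from the vertex of $h$ to the vertex of $\pi(h)$. Its degrees are at most $3\Delta$. The expected number of copies in $Z^+$ of a fixed multigraph $K$ is $O_K(N^{|V(K)|-|E(K)|})$. A union of cycles has at least as many edges as vertices, so for fixed $L$ the number of cycles of length at most $L$ in $Z^+$ has bounded moments. Also, with probability $1-o(1)$ no ball of radius $L$ in $Z^+$ contains two cycles. Call this event $\Omega$, with $L=10(j+R)$.

Each edge of $Z$ is the image $\{\iota h,\iota\sigma h\}$ of a unique edge $\{h,\sigma h\}$ of $Z_0$. Its ends are joined in $Z^+$ by that edge and at most two auxiliary edges. So a cycle $\mathcal C'$ of $Z$ of length at most $j$ gives a closed walk in $Z^+$ of length at most $3j$ that uses each corresponding edge of $Z_0$ exactly once. Each such edge lies on a cycle of $Z^+$ contained in the walk. As degrees are bounded, this proves the moment bound for $Z$.

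On $\Omega$ the walk contains only one cycle $\mathcal C$, so $\mathcal C'$ consists of the images of the $Z_0$-edges of $\mathcal C$. Suppose that $\mathcal C$ is a cycle of $Z_0$ of length less than $R$. Its half-edges are bad. On $\Omega$ their images under $\pi$ are not bad and lie at distinct vertices. The edges of $\mathcal C'$ then form a matching, which is absurd. Hence $\mathcal C$ is not such a cycle, and on $\Omega$ there is no bad half-edge within distance one of it. So $\iota$ fixes its half-edges, and $\mathcal C'=\mathcal C$ is a cycle of $Z_0$ of length at least $R$. For the same reason, every cycle of $Z_0$ with length in $[R,j]$ survives in $Z$. The separation also follows from $\Omega$.
\end{proof}

For polynomials $f_1,f_2$ define the finite sums
\begin{equation}\label{eq:nu}
\nu(f_1)=\sum_{|\gamma|\ge R}\frac{\kappa(\gamma)p(\gamma)}{2|\gamma|}\tau_\gamma(f_1),\qquad
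\omega(f_1,f_2)=\sum_{|\gamma|\ge R}\frac{\kappa(\gamma)p(\gamma)}{2|\gamma|}\tau_\gamma(f_1)\tau_\gamma(f_2).
\end{equation}

\begin{lemma}\label{lem:limits}
As $N\to\infty$, $\E\tau_F(f_1)\to\nu(f_1)$ and $\E[\tau_F(f_1)\tau_F(f_2)]\to\nu(f_1)\nu(f_2)+\omega(f_1,f_2)$.
\end{lemma}
\begin{proof}
An essential closed walk in $\wh F$ contains a cycle of $F$. Apply Lemma~\ref{lem:short} with $j$ large compared with the degrees of $f_1,f_2$. With probability $1-o(1)$, $\tau_F(f_i)$ equals the sum of $\tau_{\mathcal C}(f_i)$ over the cycles $\mathcal C$ of $Z_0$ of length at least $R$ all of whose edges have their images in $F$. Both quantities have bounded fourth moments, so it is enough to treat the latter sum.

To specify a rooted oriented cycle of type $\gamma$, we choose at each position a vertex, an incoming half-edge and a different outgoing half-edge. There are $(1+o(1))\kappa(\gamma)\prod_iNm_{v_i}Q_{v_iv_{i-1}}$ choices. Each occurs in $Z_0$ with probability $(1+o(1))\prod_i(Nm_{v_i}Q_{v_iv_{i-1}})^{-1}$, and is then kept with probability $p(\gamma)$. A cycle has $2|\gamma|$ rootings and orientations, which gives the first limit. In the second moment, the same count shows that vertex-disjoint pairs of cycles contribute $\nu(f_1)\nu(f_2)$ and equal pairs contribute $\omega(f_1,f_2)$. Two distinct cycles that meet span more edges than vertices, so such pairs contribute $o(1)$.
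\end{proof}

\subsection{The polynomial method}

We now turn these limits into estimates by the method of \cite{CGTV}. Consider procedures that explore the model with three kinds of queries:
\begin{itemize}
\item draw an independent uniformly random vertex of a given type;
\item apply $\sigma$, $\pi$ or $\pi^{-1}$ to a half-edge at a vertex already seen;
\item ask whether an edge of $Z$ that has already been found belongs to $F$.
\end{itemize}
A procedure may not depend on $N$. It sees the numbers of half-edges and the coincidences among vertices, but not the names of vertices. A random variable $\xi_N$ has \emph{cost} $D\geq1$ if it is a finite linear combination, with coefficients independent of $N$, of indicators of events that can each be decided with at most $D$ queries. Costs add under products. Deciding whether a half-edge is bad takes $O(W)$ queries, and therefore so does following one edge of $Z$.

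\begin{lemma}\label{lem:poly}
Let $s\in\{0,1,2\}$. Suppose that $\xi_N$ has cost $D$, that $|\xi_N|\le1$ for all $N$, and that $N^s\E\xi_N$ tends to a finite limit $L$. Then
\[
|L|\le CD^{4s}\qquad\text{and}\qquad|N^s\E\xi_N-L|\le CD^{4s+4}/N\quad\text{for all }N\ge1.
\]
\end{lemma}
\begin{proof}
Let $N>2D$ and $x=1/N$. Given the earlier answers, each answer to a query of the first or third kind has probability affine in $x$. Consider a query of the second kind at a half-edge of type $(u,v)$ whose answer is not yet determined. The answer is uniform among $Nm_uQ_{uv}-j$ half-edges, for some $0\le j\le2D$. So each visible outcome has probability equal to an affine function of $x$ divided by $1-jx/(m_uQ_{uv})$. For a given type, each $j$ occurs at most once for $\sigma$ and at most once for $\pi^{\pm1}$. Hence $\E\xi_N=\Psi(1/N)$, where
\[
\Psi=\frac Pq,\qquad q(x)=\prod_{(u,v)\in\cE}\prod_{j=1}^{2D}\Big(1-\frac{jx}{m_uQ_{uv}}\Big)^2,\qquad\deg P\le K:=5|\cE|D.
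\]

Let $N_0=4K^2$ and $x_0=1/N_0$. For $N\ge N_0$ we have $|P(1/N)|\le1$, and every point of $[0,x_0]$ is within $x_0^2$ of such a point $1/N$. Markov's inequality on $[0,x_0]$ gives $\sup|P|\le1+2K^2x_0\sup|P|$. So $\sup|P|\le2$, and $\sup|P^{(i)}|\le2(8K^4)^i$. On the complex disc $|x|\le2x_0$ we have $|q|\ge1/2$, so Cauchy's estimate gives $|(1/q)^{(i)}|\le2\,i!\,x_0^{-i}$ on $[0,x_0]$. Hence $|\Psi^{(i)}|\le CD^{4i}$ on $[0,x_0]$ for $i\le3$.

The hypothesis says that $\Psi(x)=Lx^s+O(x^{s+1})$ at $0$. This gives the bound on $L$, and Taylor's theorem gives the second bound for $N\ge N_0$. For $N<N_0$, the left side is at most $N^s+|L|\le CD^{4s}\le CD^{4s+2}/N$.
\end{proof}

\begin{lemma}\label{lem:var}
If $f$ is smooth, real and supported in $(\rho,\infty)$, then
\[
\E\Big(\tau_F(f)-\sum_{\mu>\rho:\ \Phi_p(\mu)=0}f(\mu)\Big)^2\le\frac{CW^{12}\|f\|_{C^{15}}^2}N,
\]
where zeros are counted with multiplicity.
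\end{lemma}
\begin{proof}
Let $y_u$ be a uniformly random vertex of type $u$. Then $\tau_F(P_j)/N$ is the average of $\sum_um_u\tau_{F,y_u}(P_j)$ over the choice of the $y_u$. For $j\ge1$ the latter variable is bounded by $Cj$, by Lemma~\ref{lem:trace}. It also has cost $CWj$. Indeed, a walk of length at most $j$ that starts at $y_u$, or at depth at most $j$ in a branch attached to $y_u$, is specified by a list of half-edge numbers. To decide whether a list describes an essential closed walk, we follow at most $j+1$ edges of $Z$ and ask which of them are in $F$.

Apply Lemma~\ref{lem:poly} to this variable with $s=1$, and with $s=2$ to a product of two such variables that use independent vertices. By Lemma~\ref{lem:limits}, for $i,j\ge1$,
\begin{gather*}
|\nu(P_j)|\le CW^4j^5,\qquad|\omega(P_i,P_j)|\le CW^8(ij)^9,\qquad|\E\tau_F(P_j)-\nu(P_j)|\le CW^8j^9/N,\\
|\E[\tau_F(P_i)\tau_F(P_j)]-\nu(P_i)\nu(P_j)-\omega(P_i,P_j)|\le CW^{12}(ij)^{13}/N.
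\end{gather*}
So $\nu$ and $\omega$ extend continuously to smooth functions. Summing with \eqref{eq:cheb} gives
\begin{equation}\label{eq:var}
\E(\tau_F(f)-\nu(f))^2\le\omega(f,f)+CW^{12}\|f\|_{C^{15}}^2/N.
\end{equation}

For a fixed polynomial $f_2$, the sum defining $\omega(\cdot,f_2)$ in \eqref{eq:nu} is finite, so it remains valid on smooth functions. By Lemma~\ref{lem:cycle}, $\omega(f,f_2)=0$. Expanding the second argument in Chebyshev polynomials gives $\omega(f,f)=0$.

It remains to identify $\nu(f)$. For large $|z|$, Lemma~\ref{lem:cycle} and the series for $\log\det$ give
\[
S_\nu(z)=\frac d{dz}\sum_{|\gamma|\ge R}\frac{\kappa(\gamma)p(\gamma)}{|\gamma|}\log(1-\zeta(\gamma)),\qquad
\log\Phi_p(z)=-\sum_\gamma\frac{\kappa(\gamma)p(\gamma)}{|\gamma|}\zeta(\gamma).
\]
Therefore $S_\nu-\Phi_p'/\Phi_p$ is the derivative of
\[
\sum_{|\gamma|<R}\frac{\kappa(\gamma)p(\gamma)}{|\gamma|}\zeta(\gamma)+\sum_{|\gamma|\ge R}\frac{\kappa(\gamma)p(\gamma)}{|\gamma|}\big(\log(1-\zeta(\gamma))+\zeta(\gamma)\big).
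\]
By Lemma~\ref{lem:l2} and the bound $|\zeta_{uv}(z)|\le\zeta_{uv}(|z|)$, this series converges locally uniformly on $|z|>\rho$. Lemma~\ref{lem:inv} now shows that on $(\rho,\infty)$ the distribution $\nu$ is the counting measure of the zeros of $\Phi_p$. With \eqref{eq:var}, this proves the lemma.
\end{proof}

As $\nu$ is supported in $[-\Delta,\Delta]$, the proof also shows that $\cN_p(\Delta)=0$.

\subsection{Proof of Proposition~\ref{prop:outliers}}

By \eqref{eq:R}, $W^{16}\le1/\eps$. Let $\xi_N$ indicate that a random vertex of a given type lies on a cycle of $Z$ of length less than $R$. It has cost $CW^2$, and $N\E\xi_N\to0$ by Lemma~\ref{lem:short}. By Lemma~\ref{lem:poly}, the expected number of such vertices is at most $CW^{16}/N=O(\eps)$. This proves the claim about the girth.

Define the grid
\[
\Lambda=\{\rho+j\eps:j\ge1\}\cap(\rho,\Delta+1].
\]
For $\lambda\in\Lambda$ choose a smooth nondecreasing $f$ that equals $0$ on $(-\infty,\lambda]$ and $1$ on $[\lambda+\eps,\infty)$, with $\|f\|_{C^{15}}\le C\eps^{-15}$. By Lemma~\ref{lem:trace} and the description of $\nu$,
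\[
\cN_{\wh F}(\lambda+\eps)\le\tau_F(f)\le\cN_{\wh F}(\lambda),\qquad\cN_p(\lambda+\eps)\le\nu(f)\le\cN_p(\lambda).
\]
By Lemma~\ref{lem:var} and a union bound, $|\tau_F(f)-\nu(f)|<1$ for all $\lambda\in\Lambda$, except with probability $C\eps^{-32}/N=O(\eps)$. The counts are integers, so on this event $\cN_{\wh F}(\lambda+\eps)\le\cN_p(\lambda)$ and $\cN_p(\lambda+\eps)\le\cN_{\wh F}(\lambda)$ for all $\lambda\in\Lambda$. Both functions are monotone and vanish from $\Delta$ on, so they are $2\eps$-close above $\rho$.\qed

\section{Patching}\label{sec:patch}

\subsection{The host graph}

Let $S$ be a set of vertex-disjoint edges of a $Q$-regular graph, and let $U$ be the set of their ends. We write $T_S$ for a disjoint union of copies of $T$, one for each edge of $S$, each with a marked edge of the same type. We identify $U$ with the set of ends of the marked edges.

\begin{lemma}\label{lem:host}
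For $n_2\ge\eps^{-33}$ there is a $(Q,n_2)$-graph $Y$ of girth at least $R$ with $\lambda_1^\new(Y)\le\rho+3\eps$, and a set $S$ of its edges, with the following properties.
\begin{enumerate}
\item $S$ contains at least $c\eps^6n_2$ edges of each type, and its edges are pairwise at distance at least $R$.
\item For each $\lambda\in\Lambda$ at distance at least $\eps$ from the spectrum of $Y$,
\[
\big\|(\lambda-A_Y)^{-1}|_U-(\lambda-A_{T_S})^{-1}|_U\big\|\le C\eps.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be the random graph $Z$ of Definition~\ref{def:model} with $N=n_2$ and $p\equiv1$. By Propositions~\ref{prop:tuning} and~\ref{prop:outliers}, with probability $1-O(\eps)$ it has girth at least $R$ and $\cN_Y(\rho+3\eps)\le\cN_Q(\rho+\eps)$. For small $\eps$ the right side equals $\cN_Q(\rho+3\eps)$, so no new eigenvalue exceeds $\rho+3\eps$.

A \emph{site} is sampled as follows: independently for each $(u,v)\in\cE$, draw a random vertex of type $u$ and follow its first half-edge of type $(u,v)$. Denote the ends of the resulting edges by $x_\alpha$, $\alpha\in\cE\times\{0,1\}$. Let $T^*$ consist of $|\cE|$ disjoint copies of $T$ with corresponding marked edges, and let $o_\alpha$ be their ends. For fixed $\alpha,\alpha'$ put
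\[
\eta(f)=f(A_Y)_{x_\alpha x_{\alpha'}}-f(A_{T^*})_{o_\alpha o_{\alpha'}}.
\]
The product $\eta(P_i)\eta(P_j)$ is bounded by $4$ and has cost $CW(1+i+j)$. It vanishes with probability tending to one as $N\to\infty$, because the sampled vertices are far from each other and, by Lemma~\ref{lem:short}, from all short cycles. Lemma~\ref{lem:poly} with $s=0$ and \eqref{eq:cheb} give
\[
\E\,\eta(f)^2\le CW^4\|f\|_{C^6}^2/n_2.
\]
For $\lambda\in\Lambda$ choose a smooth $f_\lambda$ with $f_\lambda(x)=(\lambda-x)^{-1}$ for $|x-\lambda|\ge\eps$ and $\|f_\lambda\|_{C^6}\le C\eps^{-7}$. Except with probability $C\eps^{-18}/n_2=O(\eps)$, we then have
\begin{equation}\label{eq:local}
|\eta(f_\lambda)|\le\eps\qquad\text{for all }\lambda\in\Lambda\text{ and all }\alpha,\alpha'.
\end{equation}

Sample $\lceil\eps n_2\rceil$ sites independently. Discard a site if it violates \eqref{eq:local}, or if one of its edges is within distance $R$ of any other sampled edge. Each site is discarded with probability $O(\eps W)=O(\eps^{15/16})$. We may therefore fix an outcome in which $Y$ has the properties of the first paragraph and at least half of the sites remain.

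Write $x^i_\alpha$ for the vertices of the $i$th remaining site; all these vertices are distinct. For $\lambda$ as in the statement and each $\alpha,\alpha'$, consider the matrix
\[
K_{ij}=\one_{i\ne j}\,\eps\,(\lambda-A_Y)^{-1}(x^i_\alpha,x^j_{\alpha'}).
\]
It is a contraction with its diagonal removed, so $\|K\|\le2$. Apply Theorem~\ref{thm:paving} with $\delta=\eps^2$ to all the matrices $\pm(K+K^*)/4$ and $\pm\sqrt{-1}\,(K-K^*)/4$, which number $O(1/\eps)$. The partition has $O(\eps^{-5})$ parts, so some part contains at least $c\eps^6n_2$ sites. On that part every $K$ has norm at most $4\eps^2$. Let $S$ consist of the edges of these sites.

Split the matrix in (2) into $4|\cE|^2$ blocks indexed by $(\alpha,\alpha')$. The resolvent of $T_S$ has no entries between different sites, so the off-diagonal part of each block has norm at most $4\eps$. By \eqref{eq:local}, the diagonal part has norm at most $\eps$. This proves (2).
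\end{proof}

\subsection{Proof of Proposition~\ref{prop:patch}}

Take $Y$ and $S$ from Lemma~\ref{lem:host}. The graph $Z$ has $O(n_1)$ edges. So if $C_1$ is large, we can assign to each edge $xy\in E(Z)\setminus E(F)$ its own edge $x'y'\in S$, where $x'$ has the type of $x$ and $y'$ has the type of $y$. Remove the unused edges from $S$, which preserves property (2). In $Z\sqcup Y$, replace each pair $xy,x'y'$ by $xy',x'y$. This gives a $(Q,n_1+n_2)$-graph $G$. The same replacements in $Z\sqcup T_S$ give exactly $\wh F$. In both cases the adjacency operator changes by the same matrix $J$, supported on $V(Z)\cup U$.

A cycle of $G$ that uses none of the added edges lies in $Z$ or in $Y$. Any other cycle contains a path in $Y-S$ between two distinct vertices of $U$, since each vertex of $U$ meets only one added edge. Such a path has length at least $R-1$, by the girth of $Y$ and the separation of $S$. So $G$ has girth at least $R$.

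Now let $\lambda\in\Lambda$ satisfy $\lambda\ge\rho+3\eps$ and be at distance at least $\eps$ from the spectrum of $Y$. As $Y$ has at most $r$ eigenvalues above $\rho+3\eps$, this excludes only $O(1)$ points of $\Lambda$. Put
\[
\Gamma_1=(\lambda-A_Y)^{-1}|_U,\qquad\Gamma_0=(\lambda-A_{T_S})^{-1}|_U.
\]
We have $\Gamma_0\succeq(2\Delta+1)^{-1}I$ and $\|\Gamma_1-\Gamma_0\|\le C\eps$. So $\Gamma_1\succ0$, and $E:=\Gamma_1^{-1}-\Gamma_0^{-1}$ satisfies $\|E\|\le C\eps$.

Let $L$ be the restriction of $\lambda-A_Y$ to $V(Y)\setminus U$. It is invertible, as $\det L=\det\Gamma_1\det(\lambda-A_Y)$, and its Schur complement in $\lambda-A_Y$ is $\Gamma_1^{-1}\succ0$. Inertia is additive under Schur complements, so $\ind L=\cN_Y(\lambda)=\cN_Q(\lambda)$. Eliminating the same block from $\lambda-A_G$ gives
\[
\cN_G(\lambda)=\cN_Q(\lambda)+\ind M,\qquad M:=\big((\lambda-A_Z)\oplus\Gamma_1^{-1}\big)-J.
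\]
In the operator $\lambda-A_{\wh F}+E$, the block indexed by $V(T_S)\setminus U$ is at least $\lambda-\rho>0$. Its Schur complement is $((\lambda-A_Z)\oplus(\Gamma_0^{-1}+E))-J=M$. Therefore $\cN_G^\new(\lambda)=\ind(\lambda-A_{\wh F}+E)$, and
\[
\cN_{\wh F}(\lambda+C\eps)\le\cN_G^\new(\lambda)\le\cN_{\wh F}(\lambda-C\eps).
\]
The admissible $\lambda$ are $O(\eps)$-dense in $[\rho,\Delta+1]$, and both counting functions are monotone and vanish from $\Delta$ on. The proposition follows.\qed

\section{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\phi$ be a positive eigenvector of $Q$, viewed as a function on a $(Q,n)$-graph $G$. For every real function $\xi$ on $V(G)$,
\begin{equation}\label{eq:ground}
\lambda_1(Q)\|\phi\xi\|^2-\langle\phi\xi,A_G\,\phi\xi\rangle=\sum_{xy\in E(G)}\phi_x\phi_y(\xi_x-\xi_y)^2.
\end{equation}

(1) We first recall why $\liminf\lambda_j^\new\ge\rho$ for fixed $j$. Suppose that $\lambda_j^\new\le\rho-\delta$ along a sequence with $n\to\infty$. Then $\tr(A_G+\Delta)^s\le(r+j)(2\Delta)^s+Cn(\Delta+\rho-\delta)^s$. Closed walks in $T$ project to closed walks in $G$, so dividing by $n$ and taking the limit gives $(A_T+\Delta)^s_{xx}\le C(\Delta+\rho-\delta)^s$ for all $x$ and $s$. This is impossible, since $\rho$ is in the spectrum of $T$.

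Now suppose that $r\ge2$ and $\lambda_1^\new(G)=\lambda_1(Q)-\delta$ with $\delta$ small. Write a corresponding new eigenvector as $\phi\xi$ with $\|\xi\|=1$. By \eqref{eq:ground}, $\sum_{xy}(\xi_x-\xi_y)^2\le C\delta$. Let $\xi^u$ be the restriction of $\xi$ to the vertices of type $u$. Each $\xi^u$ has sum zero, so it lies in the span of the new eigenvectors.

Consider the vectors $(\xi_x)$ and $(\xi_y)$ indexed by the directed edges $(x,y)$ of type $(u,v)$. Their norms are $\sqrt{Q_{uv}}\|\xi^u\|$ and $\sqrt{Q_{vu}}\|\xi^v\|$, their inner product is $\langle\xi^u,A_G\xi^v\rangle$, and their distance is $O(\sqrt\delta)$. Since $Q$ is irreducible, it follows that $\|\xi^u\|\ge c$ for all $u$. Using $0\le\|\alpha\|\|\alpha'\|-\langle\alpha,\alpha'\rangle\le\|\alpha-\alpha'\|^2/2$, we get
\[
\frac{\langle\xi^u,A_G\xi^v\rangle}{\|\xi^u\|\|\xi^v\|}=\sqrt{Q_{uv}Q_{vu}}+O(\delta).
\]
The matrix with entries $\sqrt{Q_{uv}Q_{vu}}=\sqrt{m_u/m_v}\,Q_{uv}$ is similar to $Q$. By interlacing, $\lambda_2^\new(G)\ge\lambda_2(Q)-O(\delta)$. This proves (1).

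(2) Suppose first that $G$ is connected, with vertex set $V$. From a rooted spanning tree, repeatedly cut off a minimal descendant subtree with more than $|V|/k$ vertices. This partitions $V$ into at most $k$ connected pieces, each of size $O(n/k)$. If $\xi$ has sum zero on a connected piece of size $s$, then Cauchy--Schwarz along paths gives $\sum_x\xi_x^2\le s^2\sum_{xy}(\xi_x-\xi_y)^2$ on that piece. By \eqref{eq:ground} and the min-max principle,
\[
\lambda_k^\new(G)\le\lambda_{k+1}(G)\le\lambda_1(Q)-2c(k/n)^2,
\]
where we may take $c\le\lambda_1(Q)-\beta$. If instead $G$ is disconnected, then $\lambda_1^\new(G)=\lambda_1(Q)$. In both cases the constant sequence $\mu_j=\lambda_1(Q)-c(k/n)^2$ is missed by at least $c(k/n)^2$.

(3) If the girth exceeds $2s$, then every closed walk of length $2s$ lifts to a closed walk in $T$. Hence $k(\rho+\delta)^{2s}\le\tr A_G^{2s}\le Cn\rho^{2s}$, which bounds $s$ as claimed.
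\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
All limit points lie in the stated set, by the first step of the preceding proof. If $\lambda_2(Q)\le\rho$, then $\beta=\rho$, and Theorem~\ref{thm:main} gives every point of the set. If $\lambda_2(Q)>\rho$ and $k\ge2$, then Theorem~\ref{thm:sharp}(1) excludes $(\lambda_1(Q),\rho,\dots,\rho)$. For $k=1$, Theorem~\ref{thm:window} with $\mu_1=a$ gives every point of $[\rho,\lambda_1(Q))$, and Theorem~\ref{thm:main} gives $\lambda_1(Q)$.
\end{proof}

\end{document}
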